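\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\P{\mathbb P}\def\X{\mathbb X}\def\g{\mathbf g}
\def\M{\mathcal M}\def\tM{\widetilde{\mathcal M}}
\def\B{\mathcal B}\def\D{\mathcal D}\def\Y{\mathcal Y}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Gr}{Gr}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{Cluster Configuration Spaces of Affine and Elliptic Type}
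\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the cluster configuration spaces of Arkani-Hamed, He and Lam to cluster algebras of affine type and of the elliptic types $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$. The last two are the types of $\Gr(4,8)$ and $\Gr(3,9)$. There are now infinitely many $u$-equations, each containing an infinite product. In affine type, their summable solutions form a connected complex manifold with a simple normal-crossing boundary indexed by the cluster complex. This manifold is open in the toric variety of the $\g$-vector fan and has the same nonnegative part. In elliptic type the same holds for one connected component, which contains all boundary points and all nonnegative solutions. For a wild acyclic quiver, the poles of the $u$-variables accumulate at the origin.
\end{abstract}
\keywords{configuration space; cluster algebras; $u$-equations; weighted projective lines}
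\maketitle

\section{Introduction}

\para{1.1.}
Let $D$ be a Dynkin diagram of rank $n$. Arkani-Hamed, He and Lam \cite{AHL} take one variable $u_\gamma$ for each cluster variable of type $D$ and impose the \emph{$u$-equations}
\[
u_\gamma+\prod_\omega u_\omega^{(\omega||\gamma)}=1,
\]
whose exponents are compatibility degrees. They prove \cite[Theorems 3.3, 5.3 and 8.1]{AHL} that the solutions form a smooth irreducible variety $\tM_D$ of dimension $n$ with simple normal-crossing boundary. It is open in the toric variety of the cluster fan, and the two varieties have the same nonnegative part. In \cite[Section 12.3]{AHL} they ask for an extension beyond finite type, and they point to the difficulties that arise for Grassmannians \cite{ALS}.

The closest later work is that of Arkani-Hamed, Frost, Plamondon, Salvatori and Thomas \cite{AFPST}. To an algebra of finite representation type they attach $u$-equations, with a variable for every indecomposable object, rigid or not. They construct an irreducible variety of solutions, parametrize it by $F$-polynomials and embed it in a toric variety. Their systems and fans are finite. Infinite systems indexed by the curves on a surface are used in the physics literature \cite{AFSPT}; the annulus gives type $\widetilde A$. We know of no earlier theorem describing all convergent solutions of an infinite system.

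\para{1.2.}
We treat the cluster algebras of affine type and of the four elliptic types. These are categorified by sheaves on weighted projective lines. Following \cite{AFPST}, we take a variable $u_X$ for each indecomposable sheaf $X$, and dimensions of $\Ext^1$ as exponents. A one-parameter family of sheaves is represented by a single variable, weighted by the Euler characteristic of the parameter curve.

Let $\tM$ be the set of complex solutions with $\sum_X|X|\,|1-u_X|<\infty$, where $|X|$ is the size of $X$. In affine type we prove the following.
\begin{enumerate}
\item $\tM$ is a connected complex manifold of dimension $n$. Its boundary is a simple normal-crossing divisor, whose strata are indexed by the cluster complex and are products of smaller configuration spaces (Theorem~\ref{thm:geom}).
\item For every initial cluster, $\tM$ is open in the toric variety of the infinite $\g$-vector fan (Theorem~\ref{thm:toric}).
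\item The nonnegative solutions fill the whole nonnegative part of that toric variety (Theorem~\ref{thm:pos}).
\end{enumerate}
In elliptic type we prove the same statements for one connected component $\tM^0$. It contains every solution with a vanishing coordinate and every nonnegative solution. We have not been able to exclude further complex components in this case.

Folding gives the multiply-laced affine types (Corollary~\ref{cor:fold}). No other acyclic quiver can be added: in wild type the $u$-variables have no common domain of holomorphy around the origin (Proposition~\ref{prop:wild}).

\para{1.3.}
The proof has three parts. Every solution decays exponentially, so the equations are Fredholm. A product formula for $F$-polynomials gives an $n$-dimensional family of solutions near each cluster. Finally, ordering the sheaves by slope makes the equations triangular, and this bounds the tangent spaces everywhere. The product formula is a relative of the wall-crossing formulas of \cite{Rei,Nag}. We claim no novelty for it, but we include a proof of the form that we need.

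\section{Background on weighted projective lines and cluster categories}

In this section we fix notation and record one estimate. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$.

\para{2.1.}
Let $\X$ be a weighted projective line over $\C$, with $t$ marked points of weights $p_1,\dots,p_t$. It has \emph{affine type} if $\sum(1-1/p_i)<2$ and \emph{elliptic type} if this sum is $2$. We assume that one of these holds, and we allow weights equal to $1$ in affine type only. The category $\coh\X$ is hereditary, and $\ext(X,Y)=\hom(Y,\tau X)$. Its Grothendieck group $K_0$ has rank $n=2+\sum(p_i-1)$ and carries the nondegenerate Euler form $\langle\,,\rangle$. If $\delta$ is the class of an unmarked point, then $\langle X,\delta\rangle=-\langle\delta,X\rangle=\rk X$. We use the following facts \cite{GL87,LM}.
\begin{itemize}
\item[(a)] Each indecomposable has a slope $\mu X\in\Q\cup\{\infty\}$, which is $\infty$ for torsion sheaves and finite for bundles. If $\mu X<\mu Y$, then $\hom(Y,X)=\ext(X,Y)=0$.
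\item[(b)] The indecomposable torsion sheaves form orthogonal tubes indexed by $\P^1$. The $i$-th marked tube has rank $p_i$, and the unmarked tubes have rank one. In each tube the classes of the simple objects add up to $\delta$.
\item[(c)] In affine type, the indecomposable bundles of a given slope are exceptional and mutually orthogonal, and only finitely many have slope in a bounded interval. In elliptic type, any slope can be moved to $\infty$ by an autoequivalence of the derived category. So every slope carries tubes as in (b), of which $t$ are marked.
\item[(d)] The form $\langle d,d\rangle$ is positive semidefinite. Its radical has rank one in affine type and rank two in elliptic type. The classes of the sheaves in rank one tubes, with their negatives and $0$, form a full lattice in the radical. The class of an indecomposable is either radical, or has $\langle X,X\rangle=1$ and determines $X$.
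\end{itemize}

Number the simple objects $E_j$ of a tube of rank $p$ by $j\in\Z/p$, with $\tau E_{j+1}=E_j$. Let $R(a,b)$ be the indecomposable with composition factors $E_a,\dots,E_{b-1}$, from socle to top. For two indecomposables of a tube, $\hom$ and $\ext$ are at most the length of either one.

\para{2.2.}
Put $c(X,Y)=\ext(X,Y)+\ext(Y,X)$. This is the dimension of $\Ext^1$ in the cluster category $\mathcal C$ of $\X$, which has the same indecomposables as $\coh\X$ \cite{BKL}. For a Dynkin quiver the same formula gives the compatibility degree \cite{BMRRT}.

A set $F$ of indecomposables is \emph{compatible} if $c$ vanishes on $F\times F$, and $X$ is \emph{rigid} if $c(X,X)=0$. The maximal compatible sets are called \emph{clusters}. They are the tilting sheaves, so their classes are bases of $K_0$. An indecomposable outside a cluster has $c>0$ with some member of it. Any two clusters are connected by exchanges of one element at a time \cite{BKL}.

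The rigid indecomposables correspond to the cluster variables of a cluster algebra of rank $n$ \cite{CK,BG}. In affine type, $\mathcal C$ is the cluster category of an acyclic affine quiver, and every such quiver occurs. The elliptic weights $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ give the types $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$.

\para{2.3.}
For each slope that carries tubes, choose one unmarked tube and call its objects \emph{generic}. Let $\Pi$ be the set of all indecomposables, omitting the other unmarked tubes. Put $\chi_Y=2-t$ if $Y$ is generic and $\chi_Y=1$ otherwise. Define
\[
(Y||X)=\begin{cases}c(X,Y)&\text{if $X$ and $Y$ lie in the same generic tube},\\ \chi_Y\,c(X,Y)&\text{otherwise.}\end{cases}
\]
For generic $Y$, this is the integral of $c(X,\cdot)$ over the family of $Y$, with respect to Euler characteristic.

Let $|X|\geq1$ be the norm of the class of $X$, for a fixed norm on $K_0\otimes\R$. By (d), the number of $X\in\Pi$ with $|X|\leq N$ grows polynomially in $N$. Also by (d), we can choose radical vectors $v_X$ with $[X]-v_X$ bounded. Call a finite set $\Y$ of rigid indecomposables \emph{filling} if no nonzero real radical vector is orthogonal to all of $\Y$. Every cluster is filling.

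\begin{Lemma}\label{lem:est}
Uniformly in $X,Y\in\Pi$, we have $(Y||X)=\chi_Y|\langle v_X,Y\rangle|+O(|Y|)$. If $\Y$ is filling, then $1+\sum_{Y\in\Y}c(X,Y)$ is comparable to $|X|$, and the sum is positive for generic $X$.
\end{Lemma}
\begin{proof}
If $\mu X\neq\mu Y$, then by (a) $c(X,Y)$ is $|\langle X,Y\rangle|$ or $|\langle Y,X\rangle|$. Both equal $|\langle v_X,Y\rangle|+O(|Y|)$. If $\mu X=\mu Y$, then $c(X,Y)$ and $\langle X,Y\rangle$ are both $O(|Y|)$. For $X$ generic and $Y$ rigid, we have exactly $c(X,Y)=|\langle X,Y\rangle|$, and $[X]$ is radical. The statements about $\Y$ follow.
\end{proof}

\para{2.4.}
Fix an \emph{initial cluster} $T=\{T_1,\dots,T_n\}$, and let $\Lambda$ be its endomorphism algebra in $\mathcal C$. The map $X\mapsto\bar X=\Ext^1_{\mathcal C}(T,X)$ is a bijection from the indecomposables outside $T$ to the indecomposable $\Lambda$-modules. The dimension vector of $\bar X$ is $d(X)=(c(T_i,X))_i$.

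Put $\g_{T_i}=e_i$. For $Y\notin T$ put $\g_Y=[P^{-1}]-[P^0]\in\Z^n$, where $P^{-1}\to P^0$ is the minimal projective presentation of $\bar Y$. For $X,Y\notin T$ we have $c(X,Y)=\hom(\bar X,\tau\bar Y)+\hom(\bar Y,\tau\bar X)$ \cite[Section 4]{AIR}. By \cite[Theorem 1.4]{AR}, this can be written
\begin{equation}\label{eq:c}
c(X,Y)=\g_Y\cdot d(X)+\hom(\bar Y,\bar X)+\hom(\bar Y,\tau\bar X).
\end{equation}
The $\g$-vectors of a cluster form a basis of $\Z^n$, and the cones spanned by the compatible sets form a fan $\Sigma$ \cite{AIR,DIJ}. Let $V_\Sigma$ be its toric variety. It is a Hausdorff complex manifold, with one chart $\C^n$ for each cluster.

The unmarked sheaves of a given slope and length give an algebraic family of $\Lambda$-modules with constant $\g$-vector. To see this, use (c) to assume that they are torsion. For such a sheaf $Y$ and the tilting sheaf $T'=\tau^{-1}T$ we have $\Ext^1(T',Y)=0$. Hence $\bar Y=\Hom(T',Y)$, and $-\g_Y$ is the coordinate vector of $[Y]$ in the basis $[T'_i]$.

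\section{The cluster configuration space $\M$}

In this section we define $\tM$, state its geometric properties, and describe its boundary.

\para{3.1.}
Let $\B$ be the Banach space of families $(w_X)_{X\in\Pi}$ with $\|w\|=\sum|X|\,|w_X|<\infty$. Suppose that $u\in1+\B$ and that $u_Y\neq0$ for all generic $Y$. By Lemma~\ref{lem:est}, the products
\[
m_X(u)=\prod_{Y\in\Pi}u_Y^{(Y||X)}
\]
converge absolutely and are holomorphic in $u$.

\begin{Definition}
The space $\tM$ is the set of such $u$ that satisfy
\begin{equation}\label{eq:u}
R_X(u):=u_X+m_X(u)-1=0\qquad\text{for all }X\in\Pi.
\end{equation}
The \emph{cluster configuration space} $\M\subset\tM$ is the locus where no coordinate vanishes. The \emph{boundary} is $\partial=\tM\setminus\M$.
\end{Definition}

Let $\Theta_u\subset\B$ be the space of solutions of the equations \eqref{eq:u} linearized at $u$. We call $u\in\tM$ \emph{regular} if $\dim\Theta_u=n$ and $\tM$ is an $n$-dimensional submanifold of $1+\B$ near $u$. The next theorem is proved in Section~6.1.

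\begin{Theorem}\label{thm:geom}
There is a connected component $\tM^0$ of $\tM$ that contains $\partial$ and consists of regular points. In affine type, $\tM^0=\tM$.

The boundary is a simple normal-crossing divisor, with components $\{u_X=0\}$ for $X$ rigid. For nonempty $F\subset\Pi$, the locus $\{u_X=0\mid X\in F\}$ is nonempty if and only if $F$ is compatible. It is then connected of dimension $n-|F|$, and is a product of spaces of Dynkin and affine type.
\end{Theorem}

\begin{Example}
Let $\X=\P^1$ with $t=0$, which corresponds to the Kronecker quiver. We have variables $u_a$ for the bundles $\mathcal O(a)$ and $v_l$ for the generic sheaves of length $l$. The equations are
\[
1-u_a=\prod_{b\neq a}u_b^{|a-b|-1}\prod_{l\geq1}v_l^{2l},\qquad
1-v_l=\prod_{a\in\Z}u_a^{\,l}\prod_{k\geq1}v_k^{2\min(k,l)}.
\]
Let $0<|\zeta|<1$ and $s\in\C^\times\setminus-\zeta^{\Z}$. Telescoping shows that a solution is
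\[
u_a=\frac{(1+s\zeta^a)^2}{(1+s\zeta^{a-1})(1+s\zeta^{a+1})},\qquad
v_l=\frac{(1-\zeta^l)(1-\zeta^{l+2})}{(1-\zeta^{l+1})^2}.
\]
Here $\prod u_a=\zeta$ and $\prod v_l^{\,l}=1-\zeta$.
\end{Example}

\para{3.2.}
If $u_X=0$, then $m_X=1$, so $X$ is rigid. Moreover $m_Y=0$, and hence $u_Y=1$, whenever $c(X,Y)>0$. Thus the set $Z(u)$ of vanishing coordinates is compatible. Each cluster gives a solution, called its \emph{vertex}, with $u_X=0$ on the cluster and $u_X=1$ elsewhere.

\begin{Proposition}\label{prop:div}
Let $X$ be rigid. The locus $\{u_X=0\}\subset\tM$ is a product of spaces of Dynkin and affine type, of total rank $n-1$. This identification takes $\Theta_u\cap\{du_X=0\}$ to the solution space of the linearized equations of the product.
\end{Proposition}
\begin{proof}
Set $u_X=0$, and set $u_Y=1$ whenever $c(X,Y)>0$. The equations for $X$ and for these $Y$ then hold trivially. What remains is \eqref{eq:u} restricted to the objects $Y\neq X$ compatible with $X$. The same is true to first order. We must identify these objects.

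Suppose that $X$ is a bundle in affine type. Then $X$ is a shifted projective $P_i[1]$ for an affine quiver $Q$ with cluster category $\mathcal C$. The objects in question are those of the quiver $Q\setminus i$, which is a union of Dynkin quivers.

Otherwise we may assume by (c) that $X=R(a_0,b_0)$ is torsion, of length $l<p$ in a tube of rank $p$. Draw $R(a,b)$ as an arc from $a-1$ to $b$, modulo translation by $p$. Within the tube, $c$ counts crossings \cite{BM}. The arcs underneath $X$ form a system of type $A_{l-1}$. They are compatible with all the remaining objects.

Let $\mathcal H'$ be the right perpendicular category of the composition factors of $X$. By \cite[Theorem 9.5]{GL91}, it is an extension-closed exact subcategory equivalent to $\coh\X'$, where $\X'$ is obtained by lowering the weight $p$ to $p-l$. We keep the same $t$ marked points. Then $\X'$ has affine type. The bundles compatible with $X$ are the bundles of $\mathcal H'$, and the other torsion tubes lie in $\mathcal H'$.

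The remaining compatible arcs are those with no endpoint in $[a_0,b_0)$ modulo $p$. Deleting these points identifies them with the arcs of the tube of rank $p-l$. On sheaves this map is $R\mapsto R/X$ if $X\subset R$, and $R\mapsto R$ otherwise. It preserves crossings, and it preserves $c(R,Y)=-\langle R,Y\rangle$ for bundles $Y\in\mathcal H'$. So we obtain the system of $\X'$. Sizes change by bounded factors, so the summability conditions agree.
\end{proof}

\para{3.3.}
Summable solutions decay exponentially.

\begin{Lemma}\label{lem:decay}
Each $u\in\tM$ has a neighborhood in $1+\B$ on which $|m_X|\leq Ke^{-\epsilon|X|}$ for all $X$, for some $K,\epsilon>0$.
\end{Lemma}
\begin{proof}
Let $Z=Z(u)$. For a real radical vector $v$ and $u'$ near $u$, put
\[
N_{u'}(v)=-\sum_{Y\notin Z}\chi_Y|\langle v,Y\rangle|\log|u'_Y|,\qquad \nu(v)=\sum_{Y\in Z}|\langle v,Y\rangle|.
\]
The function $N_u$ is homogeneous and Lipschitz, and $N_{u'}(v)-N_u(v)=O(\|u'-u\|\,|v|)$. If $|u'_Y|\leq e^{-L}$ for all $Y\in Z$, then Lemma~\ref{lem:est} gives
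\[
|m_X(u')|\leq K_L\exp\big({-}N_{u'}(v_X)-L\nu(v_X)\big).
\]
It suffices to show that $N_u(v)>0$ for all nonzero $v$ in the rational subspace $W=\{\nu=0\}$. For then $N_u+L\nu$ is bounded below by a positive multiple of $|v|$ when $L$ is large.

Let $X$ be generic with $[X]\in W$. Then $X$ is compatible with every member of $Z$, so Lemma~\ref{lem:est} gives $|1-u_X|=|m_X(u)|\geq K^{-1}e^{-N_u([X])}$. Since $u_X\to1$, fact (d) shows that $N_u\to+\infty$ along a full lattice in $W$. A homogeneous Lipschitz function with this property is positive on $W\setminus0$.
\end{proof}

By Cauchy's estimates, $m$ is a holomorphic map to $\B$ near $u$, with compact derivative. Hence $R=(R_X)$ is Fredholm there. The implicit function theorem (Lyapunov--Schmidt reduction) gives the following.

\begin{Corollary}\label{cor:fred}
The space $\Theta_u$ is finite-dimensional. Near $u$, the set $\tM$ is an analytic subset of a submanifold of $1+\B$ with tangent space $\Theta_u$.
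\end{Corollary}

\section{Properties of $F$-polynomials}

In this section we construct solutions near the vertex of the initial cluster.

\para{4.1.}
For a $\Lambda$-module $M$, put $F_M(y)=\sum_d\chi(\Gr_dM)\,y^d$. Then $F_{M\oplus M'}=F_MF_{M'}$. For $N$ indecomposable, let $E_N$ be the middle term of the almost split sequence ending in $N$. If $N$ is projective, put $E_N=\operatorname{rad}N$ and $\tau N=0$. Then $F_NF_{\tau N}=F_{E_N}+y^{\dim N}$ \cite{CC,DG}. For the injective hull $I_i$ of the simple module $S_i$, we have $F_{I_i}=1+y_iF_{I_i/S_i}$. As in \cite{AHL,AFPST}, define rational functions
\begin{equation}\label{eq:uy}
u_X(y)=\frac{F_{E_{\bar X}}}{F_{\bar X}F_{\tau\bar X}}=1-\frac{y^{d(X)}}{F_{\bar X}F_{\tau\bar X}}\quad(X\notin T),\qquad
u_{T_i}(y)=\frac{y_iF_{I_i/S_i}}{F_{I_i}}=1-\frac1{F_{I_i}}.
\end{equation}
All integrals below are taken with respect to Euler characteristic.

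\begin{Lemma}\label{lem:prod}
For every module $M$, the following holds in $\Q[[y]]$, where $Y$ runs over all indecomposable sheaves outside $T$:
\[
\log F_M=-\int\hom(\bar Y,M)\log u_Y(y)\,d\chi(Y).
\]
\end{Lemma}
\begin{proof}
Call a function of $M$ \emph{elementary of degree $r$} if it has the form $\int_V\prod_{j=1}^r\hom(N_{j,s},M)\,d\chi(s)$, for algebraic families of modules $N_{j,s}$ over a variety $V$. Let $\mathcal P$ be the $\Q$-span of the elementary functions. We first show that $\chi(\Gr_dM)\in\mathcal P$.

For a decomposed module $N=N_1\oplus\dots\oplus N_r$ with nonzero summands, let $\iota(N,M)$ be the Euler characteristic of the set of injections $N\to M$ modulo $(\C^\times)^r$. We claim that $\int_V\iota(N_s,M)\,d\chi\in\mathcal P$ for every family, and we argue by induction on $\dim N_s$.

The variety $\prod_j\P\Hom(N_j,M)$ has Euler characteristic $\prod_j\hom(N_j,M)$. Sort its points by the $(\C^\times)^r$-orbit of the kernel $K\subset N$. The kernel $0$ contributes $\iota(N,M)$. The stabilizer of any other $K$ is the subtorus belonging to the finest partition of $\{1,\dots,r\}$ along which $K$ splits. So the orbit of $K$ contributes $\iota(N/K,M)$, where $N/K$ is decomposed by that partition. Orbit representatives can be chosen constructibly in families: in the echelon form of $K$, scale to $1$ the entries along a spanning forest of the graph that the nonzero entries define on $\{1,\dots,r\}$. The claim follows by induction.

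Now $\chi(\Gr_dM)\prod d_i!$ is the Euler characteristic of the set of submodules of dimension vector $d$, equipped with a basis at each vertex up to scaling of the basis vectors. Sort these by the resulting matrix representation modulo the diagonal torus, normalized along a spanning forest in the same way. This gives an integral of the above kind, so $\chi(\Gr_dM)\in\mathcal P$.

Replacing $M$ by $M^{\oplus k}$ multiplies an elementary function of degree $r$ by $k^r$. Take the coefficient of $k^1$ in $F_{M^{\oplus k}}=F_M^k$. This shows that each coefficient of $\log F_M$ is a combination of functions $\phi(M)=\int_V\hom(N_s,M)\,d\chi$.

The multiplicity of an indecomposable $N'$ in $N_s$ is $\hom(N_s,N')+\hom(N_s,\tau N')-\hom(N_s,E_{N'})$. By Lemma~\ref{lem:est} and Section~2.4, the indecomposables of bounded dimension form finitely many algebraic families. Decomposing $N_s$ and applying Fubini's theorem gives
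\[
\phi(M)=\int\hom(N',M)\big(\phi(N')+\phi(\tau N')-\phi(E_{N'})\big)\,d\chi(N').
\]
Applied to $\log F_M$, this is the statement.
\end{proof}

\para{4.2.}
Define holomorphic functions on $\tM$ by
\begin{equation}\label{eq:y}
y^d=\prod_{Y\in\Pi}u_Y^{\chi_Y\,\g_Y\cdot d}\qquad(d\in\Z^n_{\geq0}),
\end{equation}
on the open set where $Z(u)\subset T$.

\begin{Proposition}\label{prop:local}
The functions \eqref{eq:uy} define a holomorphic map from a neighborhood of $0\in\C^n$ to $\tM$. It sends $0$ to the vertex of $T$ and is a section of \eqref{eq:y}.
\end{Proposition}
\begin{proof}
We first work with formal series. By Lemma~\ref{lem:prod} and \eqref{eq:c}, for $X\notin T$,
\[
1-u_X=y^{d(X)}\exp\int\big(c(X,Y)-\g_Y\cdot d(X)\big)\log u_Y\,d\chi(Y).
\]
These equations determine the series degree by degree. Their exponents do not distinguish between the unmarked tubes of one slope. By induction on the degree, neither do the series. So the equations become
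\begin{equation}\label{eq:formal}
1-u_X=y^{d(X)}\prod_{Y\in\Pi\setminus T}u_Y^{(Y||X)-\chi_Y\g_Y\cdot d(X)}.
\end{equation}
Next, $\hom(\bar Y,I_i)-\hom(\bar Y,I_i/S_i)=\hom(\bar Y,S_i)-\ext(\bar Y,S_i)=-\g_Y\cdot e_i$. Lemma~\ref{lem:prod} therefore turns the formula $u_{T_i}=y_iF_{I_i/S_i}/F_{I_i}$ into \eqref{eq:y}. Substituting \eqref{eq:y} into \eqref{eq:formal} gives $R_X=0$. Since $\hom(\bar Y,I_i)=c(T_i,Y)$, Lemma~\ref{lem:prod} for $I_i$ gives $R_{T_i}=0$.

By Lemma~\ref{lem:est}, the exponents in \eqref{eq:formal} are $O(|X||Y|)$, and the total degree of $y^{d(X)}$ is comparable to $|X|$. By Lemma~\ref{lem:contr}, the system \eqref{eq:formal} has a holomorphic $(1+\B)$-valued solution for small $y$. Its Taylor series is the unique formal solution, so it is given by \eqref{eq:uy}. The remaining identities hold formally, and hence near $0$.
\end{proof}

\section{$\M$ as a triangular system}

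In this section we show that a point of $\M$ is determined by $n$ numbers, and that $\M$ is connected in affine type.

\para{5.1.}
We begin with a single tube of rank $p$. The argument is the usual linearization of a frieze; compare \cite{BPT}. Let $z_j\in\C^\times$ for $j\in\Z/p$, and put $z^{R(a,b)}=z_a\cdots z_{b-1}$.

\begin{Lemma}\label{lem:tube}
Suppose that nonzero numbers $u_R$, with $\sum_R\operatorname{length}(R)\,|1-u_R|<\infty$, satisfy
\begin{equation}\label{eq:tube}
1-u_R=z^R\prod_{R'}u_{R'}^{\hom(R',R)+\ext(R,R')}.
\end{equation}
Put $h(a,b)=1+z_a+z_az_{a+1}+\dots+z_a\cdots z_{b-1}$. Then $|z_1\cdots z_p|<1$, and
\begin{equation}\label{eq:h}
u_{R(a+1,b+1)}=\frac{h(a,b+1)\,h(a+1,b)}{h(a,b)\,h(a+1,b+1)},\qquad \prod_Ru_R^{-[R:E_a]}=h(a,\infty).
\end{equation}
\end{Lemma}
\begin{proof}
Define $H(a,b)=\prod_{R'}u_{R'}^{-\hom(R',R(a,b))}$, with $H(a,a)=1$ and $H(a+1,a)=0$. As $b\to\infty$, it converges to the nonzero number $\prod_Ru_R^{-[R:E_a]}$. We show that $H=h$, from which everything follows.

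The almost split sequences give the first formula of \eqref{eq:h} with $H$ in place of $h$. Since $\ext(R,R')=\hom(R',\tau R)$, equation \eqref{eq:tube} becomes
\[
H(a,b)H(a+1,b+1)-H(a,b+1)H(a+1,b)=z_{a+1}\cdots z_b\qquad(a\leq b).
\]
Subtract $z_b$ times the same relation for $b-1$. This shows that
\[
\frac{H(a,b+1)+z_bH(a,b-1)}{H(a,b)}
\]
is independent of $a\leq b$. Let $a\to-\infty$ in a residue class modulo $p$. The three values of $H$ have the same nonzero limit, so the quotient equals $1+z_b$. Thus $H(a,b+1)-H(a,b)=z_b\big(H(a,b)-H(a,b-1)\big)$, and $H=h$.
\end{proof}

The same proof works over $\C[\varepsilon]/(\varepsilon^2)$, so it applies to tangent vectors. A tube is self-dual, so the mirror image of the lemma holds for the exponents $\hom(R,R')+\ext(R',R)$.

\para{5.2.}
For $u\in\M$, define $z=z(u)\in\Hom(K_0,\C^\times)$ by
\[
z^d=\prod_{Y\text{ bundle}}u_Y^{-\chi_Y\langle d,Y\rangle}\prod_{Y\text{ torsion}}u_Y^{-\chi_Y\langle Y,d\rangle}.
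\]
In particular $z^\delta=\prod_Yu_Y^{\chi_Y\rk Y}$. We rewrite \eqref{eq:u} using fact (a). For a torsion sheaf it is exactly \eqref{eq:tube}, with $z_j=z^{E_j}$. For a bundle $X$ of slope $q$ it is
\begin{equation}\label{eq:tri}
1-u_X=\xi_q^X\prod_{\mu Y=q}u_Y^{\hom(X,Y)+\ext(Y,X)},\qquad
\xi_q^d=z^d\prod_{q<\mu Y<\infty}u_Y^{\chi_Y(\langle d,Y\rangle-\langle Y,d\rangle)}.
\end{equation}
Thus $\xi_q$ determines the variables of slope $q$. In affine type $u_X=1/(1+\xi_q^X)$, and in elliptic type we use the mirror of Lemma~\ref{lem:tube}. That lemma also shows that $z(u)$ lies in the connected domain
\[
\D=\{z\in\Hom(K_0,\C^\times)\mid|z^\delta|<1\}.
\]
A \emph{solution above $q$} is a family of nonzero numbers $(u_X)_{q<\mu X<\infty}$ that satisfies \eqref{eq:tri}, with $1-u_X$ decaying exponentially in $|X|$.

\begin{Proposition}\label{prop:uniq}
Given $z$ and $q\geq-\infty$, there is at most one solution above $q$. The map $z\colon\M\to\D$ is injective, and $dz$ is injective on each $\Theta_u$.
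\end{Proposition}
\begin{proof}
Take two solutions above $q$. Let $q^*\in[q,\infty]$ be the least value such that they agree on all bundles of slope greater than $q^*$, and suppose that $q^*>q$. They agree on the bundles of slope $q^*$ too, because they have the same $\xi_{q^*}$.

Let $J$ be the set of bundles in $\Pi$ with slope in an interval $(q',q^*)$. On $J$, both solutions satisfy one system
\[
1-u_X=\xi_X\prod_{Y\in J}u_Y^{b(X,Y)},\qquad b(X,Y)=O(|X||Y|),
\]
with the same numbers $\xi_X$. Choose $\epsilon$ with $|1-u_X|=O(e^{-3\epsilon|X|})$. As $q'\to q^*$, the set $J$ avoids any given finite set. So both solutions eventually lie in the ball of Lemma~\ref{lem:contr}, and then $|\xi_X|\leq e^{\epsilon|X|}|1-u_X|$. Shrinking $J$ further, that lemma applies. The solutions therefore agree on $J$, which contradicts the choice of $q^*$.

By Lemmas~\ref{lem:decay} and~\ref{lem:tube}, it follows that $z$ is injective on $\M$. The same argument applies to a vector of $\Theta_u$ with $dz=0$, because the derivative of a contraction has no nonzero fixed vector.
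\end{proof}

\begin{Lemma}\label{lem:large}
Let $V$ be a relatively compact open subset of $\D$. For large $q$ there is a solution above $q$ for each $z\in V$. It is holomorphic in $z$ and decays uniformly. It lies in $(0,1)$ when $z$ is positive.
\end{Lemma}
\begin{proof}
By (d), the class of an indecomposable bundle is $\beta\delta+O(\rk X)$, where $\beta/\rk X\to\infty$ as $\mu X\to\infty$. Hence there is an $\epsilon>0$ with $|z^X|\leq e^{-2\epsilon|X|}$ on $V$ whenever $\mu X$ is large. Now apply Lemma~\ref{lem:contr} with $\xi_X=z^X$.
\end{proof}

\para{5.3.}
In affine type we can follow the triangular system all the way.

\begin{Proposition}\label{prop:conn}
In affine type, $z$ identifies $\M$ with a connected open subset of $\D$.
\end{Proposition}
\begin{proof}
We construct a candidate solution $\sigma(z)$ in three steps. In each step we remove closed analytic subsets that contain no positive point of $\D$. This preserves connectedness.

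First remove the zeros of the functions $h(a,\infty)$ of the torsion tubes. On the complement, the zero sets of the $h(a,b)$ are locally finite, and we remove them too. On the resulting domain $\D_1$, formula \eqref{eq:h} defines nonzero torsion variables. They satisfy $1-u_{R(a+1,b+1)}=z_{a+1}\cdots z_b/h(a,b)h(a+1,b+1)$, which decays exponentially and locally uniformly.

Second, consider the bundles of positive slope. Let $V$ be a relatively compact connected open subset of $\D_1$ containing a positive point. Lemma~\ref{lem:large} defines all but finitely many of their variables on $V$. We define the others in decreasing order of slope by $u_X=1/(1+\xi_q^X)$, each time removing the zeros of the denominator. By Proposition~\ref{prop:uniq}, these constructions agree as $V$ exhausts $\D_1$.

Third, consider the bundles of nonpositive slope. For $u\in\M$ put $z_-^d=\prod_{Y\in\Pi}u_Y^{-\chi_Y\langle Y,d\rangle}$. The equation of a bundle $X$ can also be written as
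\[
1-u_X=z_-^X\,u_X\prod_{\mu Y<\mu X}u_Y^{\langle Y,X\rangle-\langle X,Y\rangle}.
\]
By Serre duality,
\[
z^d\,z_-^{\tau d}=\prod_{Y\text{ torsion}}u_Y^{\chi_Y(\langle d,Y\rangle-\langle Y,d\rangle)}.
\]
The last formula defines $z_-$ as a holomorphic function on $\D_1$, with $z_-^\delta=1/z^\delta$. So $z_-^X$ decays exponentially as $\mu X\to-\infty$, and the second step can be repeated with the order of slopes reversed.

We obtain a connected open set $\D^\circ\subset\D$ and a holomorphic map $\sigma\colon\D^\circ\to1+\B$ with nonzero coordinates. By the uniqueness in each step, every $u\in\M$ has $z(u)\in\D^\circ$ and $u=\sigma(z(u))$.

By Proposition~\ref{prop:local}, $\M$ contains a manifold of dimension $n$. Since $z$ is injective, $z(\M)$ has an interior point. The holomorphic identities $R_X(\sigma(z))=0$ and $z(\sigma(z))=z$ hold near that point, and hence on all of $\D^\circ$. So $\M=\sigma(\D^\circ)$.
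\end{proof}

\section{$\tM$ as an open subset of a toric variety}

In this section we prove Theorem~\ref{thm:geom} and construct the toric embedding.

\para{6.1. Proof of Theorem~\ref{thm:geom}.}
We use induction on $n$. In Dynkin type, the equations define a smooth irreducible scheme of dimension equal to the rank, with the stated boundary \cite[Section 3]{AHL}. By Proposition~\ref{prop:div} and induction, each locus $\{u_X=0\}$ with $X$ rigid is a connected manifold of dimension $n-1$. Moreover $\Theta_u\cap\{du_X=0\}$ has dimension $n-1$ at each of its points. Thus $\dim\Theta_u\leq n$ on $\partial$. The same bound holds on $\M$ by Proposition~\ref{prop:uniq}.

By Corollary~\ref{cor:fred}, a point is therefore regular if and only if $\tM$ has local dimension $n$ there. This condition is open, and it is closed because local dimension is upper semicontinuous. The vertex of $T$ is regular by Proposition~\ref{prop:local}. So its connected component $\tM^0$ consists of regular points.

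The connected set $\{u_X=0\}$ contains the vertex of every cluster containing $X$. Clusters are connected by exchanges and $n\geq2$, so $\partial$ is connected. Hence $\partial\subset\tM^0$.

At a point with $u_X=0$ we have $du_X\neq0$ on $\Theta_u$, by the dimension count above. The normal-crossing property and the description of the strata now follow by induction from Proposition~\ref{prop:div}. In affine type, $\M$ is connected by Proposition~\ref{prop:conn}. It meets $\tM^0$, so $\tM=\tM^0$. \qed

\para{6.2.}
Put $\M^0=\M\cap\tM^0$. It is connected and dense in $\tM^0$.

\begin{Theorem}\label{thm:toric}
For every initial cluster, \eqref{eq:y} extends to an open embedding $y\colon\tM^0\to V_\Sigma$. The divisor $\{u_X=0\}$ is the preimage of the toric divisor of $\g_X$. The inverse map is given by the rational functions \eqref{eq:uy}.
\end{Theorem}
\begin{proof}
Let $T'$ be a cluster, and let $\alpha_1,\dots,\alpha_n$ be the basis dual to its $\g$-vectors. The coordinates of its chart are
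\[
s_j=y^{\alpha_j}=\prod_Yu_Y^{\chi_Y\,\g_Y\cdot\alpha_j}.
\]
On the open set $\{Z(u)\subset T'\}$, the function $s_j$ is $u_{T'_j}$ times a holomorphic unit. These open sets cover $\tM^0$. So $y$ extends to a holomorphic map with the stated preimages of divisors. It is a local isomorphism at each vertex, where the $u_{T'_j}$ are local coordinates.

The identities \eqref{eq:uy}, with denominators cleared, hold near the vertex of $T$ and hence on $\M^0$. They show that the denominators do not vanish on $\M^0$, and that $y$ has a holomorphic left inverse there. So $y$ is an open embedding on $\M^0$.

The zero locus of the Jacobian of $y$ is thus a hypersurface contained in $\partial$. It is a union of the connected manifolds $\{u_X=0\}$. Each of these contains a vertex, so the locus is empty.

Finally, $y$ is a local homeomorphism that is injective over the dense torus of $V_\Sigma$. Such a map from a Hausdorff space is injective.
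\end{proof}

\section{Positive part}

In this section we determine the set $\tM_{\geq0}$ of all solutions with nonnegative real coordinates. Such a solution has $u_X\leq1$ for all $X$, because $m_X\geq0$.

\begin{Theorem}\label{thm:pos}
We have $\tM_{\geq0}\subset\tM^0$, and $y$ is a face-preserving diffeomorphism from $\tM_{\geq0}$ onto the nonnegative part of $V_\Sigma$. In particular, the positive solutions of \eqref{eq:u} are exactly the values of \eqref{eq:uy} on $\R_{>0}^n$.
\end{Theorem}

\para{7.1.}
We need a compactness statement. The difficulty is that $\chi_Y$ can be negative.

\begin{Lemma}\label{lem:cpt}
Let $\Y$ be filling and let $\rho<1$. A sequence of positive solutions with $u_Y\leq\rho$ for all $Y\in\Y$ has a subsequence converging in $\tM$.
\end{Lemma}
\begin{proof}
We claim that every positive solution satisfies
\begin{equation}\label{eq:ineq}
1-u_X\leq u_Y^{c(X,Y)}\qquad(X\in\Pi,\ Y\text{ rigid}).
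\end{equation}
Negative exponents occur in $m_X$ only when $t>2$, and only at generic objects of a slope $q\neq\mu X$. Fix such a $q$. On the tubes of slope $q$, the function $c(X,\cdot)$ is additive in composition factors. Its sum $k$ over the simple objects of a tube is the same for all these tubes. So is the number $\zeta=z_1\cdots z_p\in(0,1)$ of Lemma~\ref{lem:tube} or its mirror.

Since $h(a,\infty)\geq1/(1-\zeta)$, formula \eqref{eq:h} shows that each tube satisfies $\prod_Ru_R^{c(X,R)}\leq(1-\zeta)^k$, with equality in rank one. The generic tube therefore contributes $(1-\zeta)^{(2-t)k}$ to $m_X$. Combined with $t-2$ marked tubes not containing $Y$, it contributes at most $1$. All other factors of $m_X$ are at most $1$, and \eqref{eq:ineq} follows.

By \eqref{eq:ineq} and Lemma~\ref{lem:est}, the numbers $1-u_X$ decay exponentially, uniformly along the sequence. The generic coordinates are at least $1-\rho$. So a subsequence converges in $1+\B$, and its limit is a solution.
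\end{proof}

\para{7.2. Proof of Theorem~\ref{thm:pos}.}
Let $W$ be the image of $\tM_{\geq0}\cap\tM^0$ in the nonnegative part of $V_\Sigma$. It is nonempty. It is open, because $y$ commutes with complex conjugation and each $s_j$ is $u_{T'_j}$ times a positive unit near a nonnegative solution.

Let $x$ be a point in the closure of $W$, lying in the chart of a cluster $T'$. Then $x$ is the limit of the images of a sequence of positive solutions. By \eqref{eq:uy}, $1/(1-u_{T'_j})$ is a Laurent polynomial in the coordinates $s_1,\dots,s_n$. It is holomorphic at the vertex $s=0$, so it is a polynomial, and it is bounded near $x$. Lemma~\ref{lem:cpt} with $\Y=T'$ now shows that $x\in W$. So $W$ is the whole nonnegative part.

It remains to show, in elliptic type, that every positive solution lies in $\tM^0$. Let $\D_{>0}$ be the connected set of positive points of $\D$. By Proposition~\ref{prop:uniq}, it suffices to show that the image $W'$ of the positive part of $\M^0$ under $z$ is all of $\D_{>0}$. This image is nonempty, and it is open because $dz$ is invertible.

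Take a sequence of positive points of $\M^0$ whose images converge to $z^*\in\D_{>0}$. By Lemma~\ref{lem:tube}, each torsion coordinate converges to a number in $(0,1)$. By Lemma~\ref{lem:large} and Proposition~\ref{prop:uniq}, so does the coordinate of a line bundle of large degree. This line bundle and a rigid torsion sheaf form a filling set. By Lemma~\ref{lem:cpt}, a subsequence converges to some $u^*\in\tM^0$.

The torsion coordinates of $u^*$ are nonzero. So are its bundle coordinates, because $\prod_Y(u^*_Y)^{\chi_Y\rk Y}=(z^*)^\delta\neq0$. Hence $z^*=z(u^*)\in W'$, and $W'=\D_{>0}$. \qed

\section{The other acyclic types}

In this section we treat the multiply-laced affine types and the wild quivers.

\para{8.1.}
Every multiply-laced affine diagram, with any orientation, is obtained by folding an acyclic affine quiver $Q$ by a group $\Gamma$ of automorphisms. Take for $T$ the initial cluster of $Q$, and mark exactly the tubes of rank greater than one. Then $\Gamma$ acts on $\Pi$, where we let it fix the generic objects. As in \cite[Section 3.7]{AHL}, the \emph{folded equations} have one variable for each orbit, with exponents $\sum_{Y'\in\Gamma Y}(Y'||X)$. Their solution set is the fixed locus $\tM^\Gamma$.

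\begin{Corollary}\label{cor:fold}
The space $\tM^\Gamma$ is a connected manifold with simple normal-crossing boundary. It is open in the toric variety of the fan $\Sigma\cap(\R^n)^\Gamma$ and has the same nonnegative part.
\end{Corollary}
\begin{proof}
The embedding $y$ is equivariant, so $\tM^\Gamma$ is open in $V_\Sigma^\Gamma$ and has the same nonnegative part. A fixed point of $V_\Sigma$ lies in the torus orbit of a $\Gamma$-stable compatible set. The Bongartz completion of that set \cite{AIR} is a $\Gamma$-stable cluster, and $\Gamma$ permutes the coordinates of its chart. Hence $V_\Sigma^\Gamma$ is the smooth toric variety of $\Sigma\cap(\R^n)^\Gamma$, and $\M^\Gamma$ is dense in $\tM^\Gamma$.

The group $\Gamma$ permutes a basis of $K_0$, so $\D^\Gamma$ is connected. The sets removed in Proposition~\ref{prop:conn} miss its positive points. So $\M^\Gamma\cong(\D^\circ)^\Gamma$ is connected.
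\end{proof}

\para{8.2.}
The functions \eqref{eq:uy} make sense for the path algebra of any acyclic quiver. Proposition~\ref{prop:local} fails for every quiver that we have not covered.

\begin{Proposition}\label{prop:wild}
Let $Q$ be a connected acyclic quiver that is neither Dynkin nor affine. Then every neighborhood of $0\in\C^n$ contains a pole of $u_X(y)$ for some indecomposable $X$.
\end{Proposition}
\begin{proof}
Since $F_X(0)=1$, every zero of $F_X$ is a pole of $u_X$. So suppose that no $F_M$ vanishes on the open polydisc of radius $r$. Let $N=\dim M$. On each line through $0$, the polynomial $F_M$ has degree at most $N$ and value $1$ at $0$. Factoring it gives $|F_M|\leq(1+1/N)^N<3$ on the polydisc of radius $r/N$. By Cauchy's estimate,
\begin{equation}\label{eq:cauchy}
|\chi(\Gr_eM)|\leq3(N/r)^{|e|},\qquad\text{where }|e|=\textstyle\sum e_i.
\end{equation}

Since $Q$ is wild, its fundamental region contains a sincere vector with $\langle e,e\rangle<0$. All its multiples are Schur roots \cite{Kac}. Passing to a multiple, we may assume that $D:=1-\langle e,e\rangle>|e|$.

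A general representation of dimension $e$ is stable for some weight $\theta$ \cite[Theorem 6.1]{Sch}. The corresponding projective moduli space has dimension $D$ \cite{King}. So the space $\mathrm{SI}(Q,e)_{k\theta}$ of semi-invariants has dimension at least a positive constant times $k^D$, for sufficiently divisible $k$. Since $e$ is sincere, we may take $\theta=-\langle\cdot,\beta\rangle$ for a dimension vector $\beta$ with $\langle e,\beta\rangle=0$ \cite{DW}.

By \cite[Theorem 1]{DSW} and the reciprocity of \cite{DW}, a general representation of dimension $e+k\beta$ has exactly $\dim\mathrm{SI}(Q,e)_{k\theta}$ subrepresentations of dimension $e$. Its total dimension is $O(k)$, so this contradicts \eqref{eq:cauchy} for large $k$.
\end{proof}

\section{Outlook}

Two questions remain open.

\para{9.1.}
Is $\tM$ connected in elliptic type? Any other component would have no boundary point and no nonnegative point. By Proposition~\ref{prop:uniq}, it would have dimension at most $n$.

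\para{9.2.}
For path algebras, the $u$-equations have a convergent parametrization exactly in the Dynkin and affine cases. This suggests that Theorems~\ref{thm:toric} and~\ref{thm:pos} should hold for all tame algebras, and in particular for general marked surfaces. We have not proved this. Our arguments use the ordering by slope and the polynomial growth of $\Pi$, and neither is available in general.

\appendix
\section{A contraction lemma}

\begin{Lemma}\label{lem:contr}
Let $C,\epsilon>0$, and put $r=\min(1/2,\epsilon/2C)$ and $\eta=\min(r,1/4C)$. Let $J\subset\Pi$, and let $b(X,Y)$ be integers with $|b(X,Y)|\leq C|X||Y|$. On the ball $\|w\|\leq r$, the product $\prod_{Y\in J}(1-w_Y)^{b(X,Y)}$ and its inverse have modulus at most $e^{\epsilon|X|}$. If $\sum_{X\in J}|X|^2e^{\epsilon|X|}|\xi_X|<\eta$, then
\[
w\longmapsto\Big(\xi_X\prod_{Y\in J}(1-w_Y)^{b(X,Y)}\Big)_{X\in J}
\]
is a contraction of this ball. Its fixed point depends holomorphically on $\xi$, and has $0<w_X<1$ if all the $\xi_X$ are positive.
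\end{Lemma}
\begin{proof}
On the ball we have $|\log(1-w_Y)|\leq2|w_Y|$. So the logarithm of the product has modulus at most $2C|X|r\leq\epsilon|X|$. The image of the ball therefore has norm less than $\eta\leq r$. The derivative of the map has norm at most $2C\eta\leq1/2$. The fixed point is the uniform limit of the iterates of $0$, which gives the last two statements.
\end{proof}

\end{document}
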